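\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Linearization of Type 1 Nambu structures]{An elementary proof of the linearization of nondegenerate Type 1 Nambu structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zung proved that a smooth Nambu structure with a nondegenerate hyperbolic linear part of Type 1 is smoothly linearizable, provided that neither entry of the signature is 2. We give a self-contained proof, which uses no earlier result on Nambu structures and no theorem of Sternberg--Chen type. The main observation is that, on the orbit space of a compact group, the foliation is given by a vector field without zeros. The elliptic case and the analytic linearization theorem follow from the same arguments.
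\end{abstract}

\maketitle

\section{Introduction}

Nambu structures originate in the generalized Hamiltonian mechanics of Nambu \cite{Nambu} and Takhtajan \cite{Takhtajan}. Geometrically, they are singular foliations with a volume element on the leaves; see \cite[Chapter 6]{DZbook}. By the Frobenius theorem, the following definition is equivalent to the one in \cite{Zung}.

\begin{define}
A $q$-vector field $\Pi$ is a \emph{Nambu structure of order $q$} if, near each point where it does not vanish, $\Pi=V_1\wedge\dots\wedge V_q$ for vector fields $V_i$ spanning an involutive distribution. The leaves of this distribution are the \emph{leaves} of $\Pi$. A \emph{first integral} is a function $F$ with $dF\ctr\Pi=0$.
\end{define}

Let $\Pi$ have order $q\geq2$ and vanish at $0\in\bbR^n$, and put $m=q+1$. Its linear part $\Pi^{(1)}$ is {\bf nondegenerate of Type 1}, with signature $(k,l)$, if there are coordinates $x=(x',x'')\in\bbR^k\times\bbR^l=\bbR^m$ and $y\in\bbR^{n-m}$ in which
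\begin{equation}\label{eqn:model}
\Pi^{(1)}=dQ\ctr(\partial_1\wedge\dots\wedge\partial_m),\qquad
Q=\tfrac12\bigl(|x'|^2-|x''|^2\bigr),
\end{equation}
where $\partial_i=\partial/\partial x_i$. It is {\bf elliptic} if $kl=0$ and {\bf hyperbolic} otherwise. We call $\Pi$ linearizable if a local diffeomorphism fixing $0$ takes it to $\Pi^{(1)}$. The earlier results closest to our subject are these:

1) Dufour and Zung \cite{DZ,DZbook} proved formal linearizability, smooth linearizability in the elliptic case, and analytic linearizability up to a factor. They also gave smooth hyperbolic counterexamples with $k=2$ or $l=2$.

2) For $q=n-1$, smooth first integrals were constructed by Moussu \cite{Moussu,Moussu2}. For the same order, Zeiser \cite{Zeiser} proved linearizability in every signature when $\Pi\ctr\Omega$ is closed for some volume form $\Omega$.

3) Zung \cite{Zung} proved the hyperbolic case of the first theorem below, which had been conjectured in \cite{DZ}, and also the second theorem.

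\begin{thm}\label{thm:smooth}
Let $\Pi$ be a smooth Nambu structure of order $q\geq2$ vanishing at $0$. If its linear part is nondegenerate of Type 1 with signature $(k,l)$, where $k\neq2$ and $l\neq2$, then $\Pi$ is smoothly linearizable.
\end{thm}

\begin{thm}\label{thm:analytic}
A real or complex analytic Nambu structure of order $q\geq2$, vanishing at $0$ with a nondegenerate linear part of Type 1, is analytically linearizable.
\end{thm}

In particular, the dual integrable form $\Pi\ctr\Omega$ is linearizable up to a nonvanishing factor.

The proof of the hyperbolic case in \cite{Zung} rests on three normal form theorems: formal linearization along the singular locus, smooth linearization of elliptic structures with parameters, and the equivariant Sternberg--Chen theorem along a center manifold \cite{BK}. The last one is applied to a vector field with a saddle, which remains after the rotations of $x'$ and $x''$ have been made tangent to the leaves.

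Our proof uses none of these theorems. We keep Zung's idea of slicing $\Pi$ into elliptic structures, but at first we look only for first integrals. When $k,l\geq3$, the remaining saddle is modeled on $v\partial_u+u\partial_v$, with $u=|x'|$ and $v=|x''|$. In the invariant variables $s=u^2$ and $t=v^2$,
\[
v\partial_u+u\partial_v=2uv\,(\partial_s+\partial_t).
\]
Thus the singularity is only a scalar factor. We show that the same holds for $\Pi$, so that the first integrals come from the flow box theorem. This is the main new point. The volume on the leaves is corrected afterwards, by solving one linear equation with explicit integrals.

The other ingredients are adapted from known arguments, and we prove what we need of them. Step 1 below is the square root proof of the Morse lemma \cite{Palais}. Step 2 follows the classical approach to elliptic points by blowing up and Reeb stability; compare \cite{Reeb,Moussu,DZ}. Step 4 contains a version with parameters of the isochore Morse lemma of Vey \cite{Vey} and Colin de Verdi\`ere--Vey \cite{CV}, which Zeiser \cite{Zeiser} applied to Nambu structures of order $n-1$.

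Section \ref{section:smooth} proves Theorem \ref{thm:smooth}. Section \ref{section:analytic} gives the additions needed for Theorem \ref{thm:analytic}, and Section \ref{section:remarks} contains two remarks.

\section{Proof of Theorem \ref{thm:smooth}}\label{section:smooth}

We work with germs at $0$. Besides calculus and the Frobenius theorem, we use three classical facts.

\begin{itemize}
\item \emph{Reeb stability} \cite{Reeb}. Let $S$ be a compact simply connected leaf of a regular smooth foliation, and $T$ a transversal at a point of $S$. Then every germ of a smooth function on $T$ at that point extends to a smooth first integral near $S$.
\item \emph{Borel's lemma.} Every formal series in $x$, with coefficients smooth in $y$ on a common neighborhood of $0$, is the Taylor series along $\{x=0\}$ of a smooth germ.
\item \emph{Whitney's theorem} \cite{Whitney}. A smooth germ which is even in each of the variables $u_1,\dots,u_a$ is a smooth function of $u_1^2,\dots,u_a^2$ and the remaining variables.
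\end{itemize}

The sign of $\Pi$ is irrelevant, so we may assume $k\geq l$. Then $k\geq3$, and $l=0$, $l=1$ or $l\geq3$. The vector fields
\[
L_{ij}=(\partial_iQ)\,\partial_j-(\partial_jQ)\,\partial_i,\qquad 1\leq i<j\leq m,
\]
form a basis of $\mathfrak{so}(Q)$. Let $X_{ij}$ be the contraction of $\Pi$ with the wedge product of the $dx_a$, $a\neq i,j$, with the sign for which $X_{ij}=L_{ij}+O(2)$. Here $O(\nu)$ denotes terms of order at least $\nu$ at $0$. The $X_{ij}$ are tangent to the leaves.

We say that first integrals $F$ and $\eta=(\eta_1,\dots,\eta_{n-m})$ are \emph{normalized} if
\[
F=Q+O(3),\qquad \eta=y+O(2).
\]
The following observation helps to check this.
\begin{itemize}
\item[$(*)$] The lowest nonconstant Taylor term of a first integral is killed by all $L_{ij}$. If it is linear, it therefore depends only on $y$. If it is quadratic, it is a multiple of $Q$ plus a quadratic form in $y$.
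\end{itemize}

\subsection{Step 1: From first integrals to the linear foliation}

\begin{lemma}\label{lem:morse}
If $\Pi$ has normalized first integrals $F,\eta$, then a change of coordinates tangent to the identity gives $\Pi=f\,\Pi^{(1)}$ with $f(0)=1$. If a group acting linearly on $y$ and trivially on $x$ preserves $F$ and commutes with $\eta$, then this change is equivariant.
\end{lemma}

\begin{proof}
Take $\eta$ as the new $y$. The equation $\partial_xF=0$ has a unique solution $x=\varphi(y)=O(2)$. Subtract the first integral $F(\varphi(y),y)$ from $F$, and replace $x$ by $x-\varphi(y)$. Taylor's formula gives
\[
F=\tfrac12x^TBx,\qquad B(x,y)=2\int_0^1(1-\tau)\,(\partial_x^2F)(\tau x,y)\,d\tau .
\]
Here $B(0)=J$, where $Q=\frac12x^TJx$. The matrix $R=(JB)^{1/2}$, defined by the binomial series, satisfies $R^TJR=JR^2=B$. Replacing $x$ by $Rx$, we get $F=Q$. Each of these operations is equivariant.

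Since the components of $y$ are first integrals, $\Pi=\beta\ctr(\partial_1\wedge\dots\wedge\partial_m)$ for some $\beta=\sum\beta_i\,dx_i$. Since $Q$ is a first integral, $\beta\wedge dQ=0$. In particular $x_2\beta_1=\pm x_1\beta_2$, so $\beta_1$ vanishes on $\{x_1=0\}$. Hence $f=\beta_1/x_1$ is smooth and $\beta=f\,dQ$. The linear part of $\Pi$ has not changed, so $f(0)=1$.
\end{proof}

\subsection{Step 2: First integrals in the elliptic case}

\begin{lemma}\label{lem:elliptic}
If $Q=\frac12|x|^2$ and $m\geq3$, then $\Pi$ has normalized first integrals.
\end{lemma}

\begin{proof}
(a) \emph{The singular locus.} Define $\alpha=\sum\alpha_i\,dx_i$ by
\[
\alpha(V)=(dx_1\wedge\dots\wedge dx_m)(V\wedge\Pi).
\]
This form vanishes on the leaves, $\alpha_i=x_i+O(2)$, and $X_{ij}$ equals $\alpha_i\partial_j-\alpha_j\partial_i$ plus terms in $\partial_y$. The map $(\alpha_1,\dots,\alpha_m)$ is a submersion, and its zero set is a graph $x=\varphi(y)=O(2)$.

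Suppose that $\Pi(p)\neq0$ at a point $p$ of this graph. Write $\Pi=V_1\wedge\dots\wedge V_{m-1}$ near $p$, and let $v_i\in\bbR^m$ be the $x$-component of $V_i$. Up to sign, the $\alpha_i$ are the components of $v_1\wedge\dots\wedge v_{m-1}$. So the $v_i(p)$ are dependent, and we may arrange that $v_1(p)=0$. The differential of this product at $p$ then takes its values in $\bbR^m\wedge v_2(p)\wedge\dots\wedge v_{m-1}(p)$. This space has dimension at most $2<m$, a contradiction.

After replacing $x$ by $x-\varphi(y)$, we thus have $\Pi=0$ on $\{x=0\}$. We always recompute $\alpha$ and $X_{ij}$ in the current coordinates. Then $\alpha=(A(y)x)\cdot dx+O(|x|^2)$ with $A(0)=I$. As $\alpha$ vanishes on the leaves, $d\alpha(X_{ij},X_{ab})=0$. The part of degree 2 in $x$ of this identity says that, for fixed $y$, the constant 2-form $\sum A_{ij}\,dx_j\wedge dx_i$ vanishes on every hyperplane $(Ax)^\perp$. Since $m\geq3$, any two vectors lie in such a hyperplane. So $A$ is symmetric.

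Replace $x$ by $A^{1/2}x$ and divide $\Pi$ by $\det A^{1/2}$, which does not affect first integrals. Now $\alpha=x\cdot dx+O(|x|^2)$, and the Taylor expansion of $X_{ij}$ in $x$ is
\begin{equation}\label{eqn:expansion}
X_{ij}\sim L_{ij}+X_{ij}^{1}+X_{ij}^{2}+\cdots,
\end{equation}
where $X_{ij}^{a}$ has coefficients polynomial in $x$ and raises the degree in $x$ by $a$. Both changes of coordinates were tangent to the identity.

\smallskip
(b) \emph{Blowing up.} Put $x=r\theta$, with $\theta\in S^{m-1}$ and $r\in\bbR$. The $X_{ij}$ vanish on $\{x=0\}$, so they lift to smooth vector fields in $(\theta,r,y)$. The lifts are invariant under $\sigma(\theta,r,y)=(-\theta,-r,y)$. On $\{r=0\}$ they are the rotations $L_{ij}$ of $\theta$. Hence their span has rank at least $m-1$ near $S=S^{m-1}\times\{(0,0)\}$. For $r\neq0$ it is the tangent distribution of $\Pi$. By continuity it has rank $m-1$ and is involutive on a whole neighborhood of $S$.

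The leaf $S$ is simply connected. Reeb stability gives first integrals $\rho$ and $\zeta$ near $S$ which equal $r$ and $y$ on the transversal $\{\theta=e_1\}$. The spheres in $\{r=0\}$ on which $y$ is constant are leaves, so $\rho=0$ and $\zeta=y$ there. By \eqref{eqn:expansion}, the coefficient of $r$ in $\rho$ is killed by the $L_{ij}$, so $\rho=r+O(r^2)$. We obtain $\sigma$-invariant first integrals
\[
F=\tfrac14(\rho^2+\rho^2\circ\sigma)=\tfrac12r^2+O(r^3),\qquad
\eta=\tfrac12(\zeta+\zeta\circ\sigma)=y+O(r).
\]
By $(*)$, they are normalized as soon as they are smooth in $(x,y)$.

\smallskip
(c) \emph{Blowing down.} Let $h$ be $F$ or a component of $\eta$, with Taylor series $\sum r^\nu h_\nu(\theta,y)$ in $r$. Regard $P_\nu=r^\nu h_\nu$ as a function of $(x,y)$ for $x\neq0$. It is homogeneous of degree $\nu$ in $x$, and $\sigma$-invariance gives $P_\nu(-x,y)=(-1)^\nu P_\nu(x,y)$.

We show by induction that $P_\nu$ is polynomial in $x$. If this holds in lower degrees, then $L_{ij}P_\nu=-\sum_{a=1}^{\nu}X_{ij}^{a}P_{\nu-a}$ is polynomial. Hence so is
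\begin{equation}\label{eqn:ftc}
P_\nu\circ e^{L}-P_\nu=\int_0^1(LP_\nu)\circ e^{\tau L}\,d\tau
\end{equation}
for every $L\in\mathfrak{so}(m)$. Averaging over $e^L\in SO(m)$, we see that $P_\nu$ differs by a polynomial from its spherical mean $c(y)|x|^\nu$. This mean is polynomial if $\nu$ is even, and zero by parity if $\nu$ is odd. This completes the induction. The coefficients of $P_\nu$ are smooth in $y$, because they are determined linearly by its values at finitely many points $x$.

By Borel's lemma, $h$ is a smooth function of $(x,y)$ plus a function flat along $\{r=0\}$. The latter is also smooth in $(x,y)$, since each $\partial_i$ is $r^{-1}$ times a smooth vector field in $(\theta,r)$.
\end{proof}

\subsection{Step 3: First integrals in the hyperbolic case}

\begin{lemma}\label{lem:hyperbolic}
If $k\geq3$, and $l=1$ or $l\geq3$, then $\Pi$ has normalized first integrals.
\end{lemma}

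\begin{proof}
(a) \emph{Slicing}, after \cite{Zung}. We first find coordinates in which the linear action of $K=SO(k)\times SO(l)$ maps every leaf to itself. Put
\[
\Lambda'=(dx_{k+1}\wedge\dots\wedge dx_m)\ctr\Pi .
\]
Where $\Lambda'\neq0$, the leaves of $\Pi$ meet the levels of $x''$ transversally, and $\Lambda'$ is tangent to the intersections. So $\Lambda'$ is a Nambu structure of order $k-1$. Up to sign, its linear part is elliptic with quadratic form $\frac12|x'|^2$. By Lemmas \ref{lem:elliptic} and \ref{lem:morse}, after a change tangent to the identity, the zero set of $\Lambda'$ is $\{x'=0\}$ and its leaves are the nontrivial orbits of $SO(k)$. Thus $SO(k)$ fixes the zeros of $\Pi$, and its generators are tangent to the leaves of $\Pi$. Consequently it preserves $\Pi$ up to a nonzero factor at each point.

If $l\geq3$, consider next $\Lambda''=(dx_1\wedge\dots\wedge dx_k)\ctr\Pi$, which $SO(k)$ also preserves up to such a factor. Lemma \ref{lem:elliptic} gives first integrals $F''=\frac12|x''|^2+O(3)$ and $\eta''=(x',y)+O(2)$ of $\Lambda''$. The averages of $F''\circ\gamma$ and $\gamma^{-1}\circ\eta''\circ\gamma$ over $\gamma\in SO(k)$ are again such first integrals. Applying Lemma \ref{lem:morse} to them, we obtain the same conclusions for $SO(l)$ without changing the action of $SO(k)$.

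\smallskip
(b) \emph{The orbit space.} Put $s=|x'|^2$. Put $t=|x''|^2$ if $l\geq3$, and $t=x_m$ if $l=1$. Let $\delta=s\sum_{j>k}(\partial_jt)^2$, which is $4st$ or $s$ respectively. Let $X$ be the average over $K$ of the vector field
\[
\sum_{i\leq k<j}x_i\,(\partial_jt)\,X_{ij}.
\]
Then $X$ is $K$-invariant, tangent to the leaves, and zero on $\{\delta=0\}$. Since $L_{ij}=x_i\partial_j+x_j\partial_i$ for $i\leq k<j$, the lowest Taylor term of $X(t)$ is $\delta$.

Every $K$-invariant smooth function vanishing on $\{\delta=0\}$ is $\delta$ times a smooth function of $(s,t,y)$. Indeed, restrict it to $x'=ue_1$, $x''=ve_1$. The restriction is even in $u$ and vanishes for $u=0$, so it is divisible by $u^2$. The same holds for $v$ if $l\geq3$. Now apply Whitney's theorem to the quotient.

Applied to $X(s)$, $X(t)$ and $X(y)$, this gives a smooth vector field $Y$ on a full neighborhood of $0$ in $(s,t,y)$-space such that
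\[
X\bigl(H(s,t,y)\bigr)=\delta\cdot(YH)(s,t,y)\quad\text{for all smooth }H,
\qquad (Yt)(0)=1 .
\]
So $Y$ is transverse to $\{t=0\}$. By the flow box theorem, it has first integrals $F$ and $\eta$ which equal $s/2$ and $y$ on $\{t=0\}$.

Regard $F$ and $\eta$ as smooth functions of $(x,y)$. They are $K$-invariant and killed by $X$. On the dense set $\{\delta\neq0\}$, the orbits of $K$ have dimension $k+l-2=q-1$, and $X$ is not tangent to them because $X(t)\neq0$. There the orbit directions and $X$ span the tangent spaces of the leaves. Hence $F$ and $\eta$ are first integrals of $\Pi$. They equal $Q$ and $y$ on $\{x''=0\}$, so they are normalized by $(*)$.
\end{proof}

\subsection{Step 4: Removing the factor}

By Steps 1--3, we may assume that $\Pi=f\,\Pi^{(1)}$ with $f(0)=1$. From here on the signature is arbitrary.

\begin{lemma}\label{lem:linear}
Every smooth germ $h$ can be written as
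\begin{equation}\label{eqn:linear}
h=g(Q,y)+\sum_{i<j}L_{ij}h_{ij}
\end{equation}
with smooth germs $g$ and $h_{ij}$.
\end{lemma}

\begin{proof}
Suppose first that $Q$ is definite. Almost every $\gamma\in SO(m)$ has a principal logarithm $L(\gamma)=\sum c_{ij}(\gamma)L_{ij}$, and the $c_{ij}$ are bounded and measurable. Write \eqref{eqn:ftc} for $h$ and $L=L(\gamma)$, and integrate with respect to Haar measure. Since $L$ commutes with its flow, we get
\begin{equation}\label{eqn:average}
h=\bar h+\sum L_{ij}h_{ij},\qquad
h_{ij}=-\int_{SO(m)}\int_0^1c_{ij}(\gamma)\;h\circ e^{\tau L(\gamma)}\,d\tau\,d\gamma .
\end{equation}
The average $\bar h$ is a smooth function of $(Q,y)$ by Whitney's theorem.

Now let $Q$ be indefinite. The operators in \eqref{eqn:average} preserve complex homogeneous polynomials of each degree. Substituting $\sqrt{-1}\,x''$ for $x''$ and taking real parts, we obtain \eqref{eqn:linear} for every monomial in $x$, with $g(Q)$ and the $h_{ij}$ homogeneous polynomials of the same degree. This solves \eqref{eqn:linear} in formal series in $x$. By Borel's lemma we may therefore assume that $h$ is flat along $\{x=0\}$. We may also assume that it has compact support.

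The linear forms $u=x_i\pm x_j$, with $i\leq k<j$, have no common zero on the unit sphere of $\bbR^m$. Take a partition of unity $(\chi_u)$ on the sphere subordinate to the sets $\{u\neq0\}$, and extend it homogeneously with degree $0$. Each $\chi_uh$ is smooth and flat along $\{u=0\}$. So it suffices to treat a compactly supported $h$ which is flat along one such hyperplane.

Put $v=x_i\mp x_j$ and let $z$ denote the other coordinates, so that $\pm L_{ij}=u\partial_u-v\partial_v$. Consider the usual integral along the flow,
\[
H(u,v,z)=\int_{-\infty}^0h(e^\tau u,e^{-\tau}v,z)\,d\tau .
\]
Every derivative of $h$ is bounded by $C_N|u|^N$ for every $N$. Hence the derivatives of order $\nu$ of the integrand are $O(e^{(N-\nu)\tau})$, locally uniformly. So $H$ is smooth, and $\pm L_{ij}H=h$.
\end{proof}

Apply the lemma to $h=1/f$, and put $Z=\sum h_{ij}L_{ij}$. This vector field kills $Q$ and $y$. The $L_{ij}$ preserve $dx=dx_1\wedge\dots\wedge dx_m$, so
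\[
1/f=g+\dv Z,\qquad g=g(Q,y).
\]
Both $Z$ and $\dv Z$ vanish at $0$, so $g(0)=1$. Following Moser \cite{Moser}, put $\mu_\tau=g+\tau\dv Z$, and let $\phi_\tau$ be the flow of $-Z/\mu_\tau$. It is defined near $0$ for $0\leq\tau\leq1$, fixes $0$, and preserves $Q$ and $y$. On each level of $y$,
\[
\frac{d}{d\tau}\,\phi_\tau^*(\mu_\tau\,dx)=\phi_\tau^*\bigl((\dv Z-\dv Z)\,dx\bigr)=0 ,
\]
so $\phi_1^*(f^{-1}dx)=g\,dx$. On such a level, $\Pi$ is the contraction of $dQ$ with the $m$-vector dual to $f^{-1}dx$. Hence $\phi_1^*\Pi=g^{-1}\Pi^{(1)}$.

Finally, let $\psi(x,y)=(\lambda x,y)$ with $\lambda=g^{1/(q-1)}$. This is a local diffeomorphism, and $\lambda$ is constant on each leaf of $\Pi^{(1)}$. As $\Pi^{(1)}$ has order $q$ and is linear in $x$,
\[
d\psi\bigl(\Pi^{(1)}(p)\bigr)=\lambda(p)^{q-1}\,\Pi^{(1)}(\psi(p)).
\]
So $\psi$ takes $g^{-1}\Pi^{(1)}$ to $\Pi^{(1)}$, and $\psi\circ\phi_1^{-1}$ linearizes $\Pi$. This proves Theorem~\ref{thm:smooth}. \qed

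\section{Analytic linearization}\label{section:analytic}

The proof of Lemma \ref{lem:morse} and the construction of $\phi_1$ and $\psi$ preserve analyticity. To prove Theorem \ref{thm:analytic}, we therefore need only analytic normalized first integrals and analytic solutions of \eqref{eqn:linear}.

It is enough to find these over $\bbC$. Indeed, decomposability and involutivity are analytic identities, so a real analytic Nambu structure complexifies to a holomorphic one. Both problems are linear in the unknown functions, so we can take real parts of the solutions. Assume then that $\Pi$ is holomorphic and $Q=\frac12\sum x_i^2$.

Formula \eqref{eqn:average}, with the real group $SO(m)$, preserves holomorphic functions on a ball of $\bbC^n$. The invariant function $\bar h$ is a holomorphic function of $(Q,y)$, as one sees from its even restriction to $x\in\bbC e_1$. This solves \eqref{eqn:linear}.

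For the first integrals, we follow the proof of Lemma \ref{lem:elliptic}. Part (a) is unchanged. In part (b), let $r$ and $y$ be complex and let $\theta$ lie in the quadric $\{\sum\theta_i^2=1\}\subset\bbC^m$. The lifted vector fields define a regular holomorphic foliation near the real sphere $S$, which is contained in a leaf. Using foliated charts, the germs $\rho$ and $\zeta$ at $(e_1,0,0)$ continue analytically along every path in $S$. Since $S$ is compact and simply connected, they define holomorphic functions near $S$. Define $F$ and $\eta$ as before.

Part (c), applied for real $x$, shows that the $P_\nu$ are polynomials in $x$, now with coefficients holomorphic in $y$. Cauchy's inequalities in $r$ give constants $C,M$ such that $|P_\nu(x,y)|\leq C(M|x|)^\nu$ for all $\nu$, all real $x$ and all small $y$. For $z=a+ib\in\bbC^m$, the number $2^{-\nu}P_\nu(z,y)$ is the coefficient of $e^{-i\nu\tau}$ in the trigonometric polynomial $P_\nu(a\cos\tau+b\sin\tau,y)$. Hence
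\[
|P_\nu(z,y)|\leq C(2M|z|)^\nu .
\]
So $\sum P_\nu$ converges near $0\in\bbC^n$, and $F,\eta$ are holomorphic normalized first integrals. This proves Theorem \ref{thm:analytic}. \qed

\section{Final remarks}\label{section:remarks}

The condition on the signature is used only to apply Lemma \ref{lem:elliptic} to the two slices. When $l\geq2$, it would not be enough to divide by $SO(k)$ alone. That gives an involutive distribution of rank $l$ on the half-space $\{s\geq0\}$, and such a distribution need not extend to an involutive one across the boundary. After dividing by $SO(k)\times SO(l)$ the rank is one, and every extension is involutive. This is why the values of $Y$ outside the orbit space play no role in Step 3.

The last section of \cite{Zung} asks whether Moser's method can remove the factor $f$ in the analytic case, the difficulty being analyticity at the singular locus. Formula \eqref{eqn:average} and the end of Step 4 show that it can, since the only functions one divides by are nonzero at the origin.

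\end{document}
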